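# A short proof of the classification of quasiisometric embeddings between right-angled Artin groups on cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A_\Gamma$ be the right-angled Artin group on a finite graph $\Gamma$, with its standard word metric, and let $C_n$ be the $n$-cycle. We give a new proof of the following theorem of Bader, Bensaid and Petyt [BBP1].

**Theorem.** *Let $m,n\ge4$. There is a quasiisometric embedding $A_{C_m}\to A_{C_n}$ if and only if $m=n$ or*
$$m=n+p(n-4)+q(n-2)\quad\text{for some integers }p\ge1,\ q\ge0.\tag{$*$}$$

**Previous work.** Existence is due to Kim and Koberda [KK] when $q=0$, and to Rull when $n=4$ (see [BBP4, §1]). The only proof of the full theorem that I know is that of [BBP1]. It constructs a map of infinite extension graphs by "doubling" and "gliding" marked blocks, lifts this map to the groups, and controls cancellation by a long case analysis of "lazy" words. Necessity combines a homological count with rigidity theorems from the companion papers [BBP2, BBP3]. The later paper [BBP4] generalises the case $n=4$.

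**What is new.**

- A general *switching lemma* (§3) produces isometric embeddings $A_\Gamma\to A_\Delta$ by rewriting words letter by letter. No cancellation occurs, so there is nothing to estimate.
- One finite graph, a ladder with diagonals, satisfies its hypotheses and defines an undistorted subgroup of $A_{C_n}$ (§4). These two steps replace the whole construction of [BBP1, §4].
- The combinatorial obstruction follows from cutting cycles along stars and from uniqueness of paths in a tree (§5).

A reader who grants the results quoted in [BBP1] needs only §§2–5. To avoid depending on those results, §§6–7 give short proofs of the required cases of rigidity and of Rull's theorem. Apart from standard facts, we quote only two published structure theorems for quasiflats, stated in §6. No result of [BBP1–4] is assumed.

Several ideas are borrowed. Changing the cycle at the end of a chord is the idea behind gliding in [BBP1], which also obtains its obstruction by comparing two cycles through one star. The boundary graph and the "no turning" argument in §6 come from [BBP3]. Like Rull's proof, §7 uses a version of "Alice's diary" [BDS].

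## 2. Standard facts

An *embedding* of graphs is an injective map preserving adjacency, which we write $\sim$. Its image need not be induced. The link $\operatorname{lk}(v)$ is the set of neighbours of $v$, and $\operatorname{st}(v)=\operatorname{lk}(v)\cup\{v\}$.

**Words** [HM, Se]. A *swap* exchanges consecutive letters $u^{\pm1},v^{\pm1}$ with $u\sim v$. A word is *reduced* if no sequence of swaps makes two inverse letters consecutive. Reduced words are exactly the geodesic words, and two reduced words for the same element differ by swaps. The *first letters* of a reduced word are those that swaps can bring to the front.

Any $g,h\in A_\Gamma$ have reduced expressions
$$g=ca,\quad h=cb,\qquad\text{where $a,b$ have no common first letter.}\tag{1}$$
For any such expressions, $d(g,h)=|a|+|b|$. The centraliser of a generator $v$ is $\langle\operatorname{st}(v)\rangle$.

**Subgroups.** An induced subgraph of $\Delta$ defines a retract of $A_\Delta$. The graph formed by gluing two copies of $\Delta$ along $\operatorname{st}(v)$ defines a subgroup of index two [BKS1, Example 1.4]. Both kinds of subgroup are undistorted.

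**Square complexes.** For $n\ge4$, the Cayley graph of $A_{C_n}$ is the 1-skeleton of a CAT(0) square complex. Cosets of subgroups generated by vertices are convex. Finite sets of vertices have finite convex hulls. Three pairwise intersecting convex subcomplexes have a common vertex (the Helly property).

## 3. The switching lemma

Let $\sigma\colon\Gamma\to\Delta$ be an embedding of finite graphs. A *chord* is an edge $\sigma(u)\sigma(v)$ with $u\not\sim v$. Call $v$ *clean* for $\sigma$ if $\sigma(v)$ is not an end of a chord.

**Lemma 1.** *Let $\mathcal S$ be a nonempty set of embeddings $\Gamma\to\Delta$. Suppose that, whenever $v$ is not clean for $\sigma\in\mathcal S$:*

*(a) every neighbour of $v$ is clean for $\sigma$;*

*(b) some $\sigma'\in\mathcal S$ agrees with $\sigma$ on $\operatorname{st}(v)$, and every vertex of $\operatorname{st}(v)$ is clean for $\sigma'$.*

*Then there is an isometric embedding $A_\Gamma\to A_\Delta$.*

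*Proof.* Put $\sigma\cdot v=\sigma$ if $v$ is clean for $\sigma$. Otherwise let $\sigma\cdot v$ be a fixed choice of $\sigma'$. Then:

(i) $\sigma\cdot v$ agrees with $\sigma$ on $\operatorname{st}(v)$, and $v$ is clean for it.

(ii) If $u\sim v$, then $(\sigma\cdot u)\cdot v=(\sigma\cdot v)\cdot u$.

In (ii), both sides equal $\sigma$ if $u$ and $v$ are clean for $\sigma$. If, say, $v$ is not, then both equal $\sigma\cdot v$, by (a) and (b).

Define length-preserving maps on words recursively by
$$\Phi_\sigma(v^{\varepsilon}w)=\sigma(v)^{\varepsilon}\,\Phi_{\sigma\cdot v}(w),\qquad\varepsilon=\pm1.$$
We call the subscript the *state*.

Suppose consecutive letters $u^\delta v^\varepsilon$ are read from state $\tau$, and put $\rho=\tau\cdot u$. Their output is $\rho(u)^\delta\rho(v)^\varepsilon$. Since $\rho$ is injective, the output letters are inverse exactly when the input letters are. Since $u$ is clean for $\rho$, the output letters can be swapped exactly when the input letters can. In that case, swapping the input letters swaps the two output letters by (i), and leaves the rest of the output unchanged by (ii).

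So $\Phi_\sigma$ maps the swap class of $w$ *onto* the swap class of $\Phi_\sigma(w)$. It therefore takes reduced words to reduced words and, applied to reduced words, defines a map $A_\Gamma\to A_\Delta$. Moreover, the first letters of $\Phi_\sigma(w)$ are the $\sigma$-images of those of $w$.

Write $g,h$ as in (1), and let $\tau$ be the state after reading $c$. The images are the reduced words $\Phi_\sigma(c)\Phi_\tau(a)$ and $\Phi_\sigma(c)\Phi_\tau(b)$. As $\tau$ is injective, $\Phi_\tau(a)$ and $\Phi_\tau(b)$ have no common first letter. The images are therefore at distance $|a|+|b|=d(g,h)$. ∎

## 4. Existence for $n\ge5$

Call a finite graph $\Delta$ *good* if $A_\Delta$ is isomorphic to an undistorted subgroup of $A_{C_n}$. By §2, goodness is preserved by deleting vertices. It is also preserved by the following move, whose result is an induced subgraph of a double.

> **Copy $U$ at $v$.** Given a set $U$ of vertices disjoint from $\operatorname{st}(v)$, add a new copy of the graph induced on $U$, and join it to $\operatorname{lk}(v)$ in the same way as $U$.

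**Lemma 2.** *In a good graph, let $v$ be a vertex of degree two on an induced $n$-cycle $Z$. For any $j\ge0$, subdividing an edge at $v$ with $j(n-4)$ new vertices gives a good graph.*

*Proof.* Suppose $j\ge1$, and copy $Z\setminus\operatorname{st}(v)$ at $v$. This adds a path of length $n-2$ between the neighbours of $v$. Its interior vertices have degree two, and it forms an induced $n$-cycle with $v$. By induction, lengthen this path by $(j-1)(n-4)$. Then delete $v$. ∎

In particular, $C_{n+j(n-4)}$ is good. This proves existence when $q=0$ or $n=5$. Now assume $n\ge6$ and $p,q\ge1$.

**The ladder $L(N,p)$.** Take two disjoint paths, the *rails*. The top rail runs through vertices $a_0,\dots,a_N$, spaced at distance $2$. The bottom rail runs through $b_0,\dots,b_N$, spaced at distance $n-4\ge2$. Add the edges $a_ib_i$, the *rungs*. Consecutive rungs bound an $n$-cycle, called a *cell*.

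For $0<i<N$, let $a_i^-,a_i^+$ and $b_i^-,b_i^+$ be the left and right rail neighbours of $a_i$ and $b_i$. Add two *diagonals at $i$*. These are paths of length $1+p(n-4)$ with new interior vertices, one from $a_i^+$ to $b_i^-$ and one from $a_i^-$ to $b_i^+$.

**Lemma 3.** *$L(N,p)$ is good.*

*Proof.* First let $p=1$, so that diagonals have length $n-3$. We induct on $N$, starting from $L(1,1)=C_n$.

Let $ab$ be the last rung, and let $a^-,b^-$ be the rail neighbours of its ends. The last cell minus $\{a,b\}$ is an induced path $P$ of length $n-3$ from $a^-$ to $b^-$. Make two moves.

1. We have $\operatorname{lk}(b)=\{a,b^-\}$. Copy $P\setminus\{b^-\}$ at $b$. This adds a neighbour $a^+$ of $a$, and a path $P'$ of length $n-3$ from $a^+$ to $b^-$.
2. Now $\operatorname{lk}(a)=\{b,a^-,a^+\}$. Copy $(P\cup P')\setminus\{a^-,a^+\}$ at $a$. This adds a neighbour $b^+$ of $b$, and paths of length $n-3$ from $b^+$ to $a^-$ and to $a^+$.

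We have added both diagonals at $N$. The path from $a^+$ to $b^+$ completes a new cell, and we take its second edge as the new rung. The result is $L(N+1,1)$.

Each diagonal at $i$ forms an induced $n$-cycle with $a_i$ and $b_i$. So Lemma 2 lets us lengthen the diagonals, one at a time, by $(p-1)(n-4)$. ∎

It remains to apply Lemma 1 with $\Gamma=C_m$ and $\Delta=L(2q+1,p)$.

For every $1\le i\le 2q$, one of the numbers $i\pm(q+1)$ lies in $[0,2q+1]$; call it $j$. Either diagonal at $i$, together with rung $j$ and the two rail segments joining them, forms a cycle. One such cycle is shown below, with its chords dotted.

```
 a_j ----- a_{j+1} -- ... -- a_{i-1} ------- a_i --- a_i^+
  |           :                 :                   /
  |           :                 :            diagonal
  |           :                 :           /
 b_j ----- b_{j+1} -- ... -- b_{i-1} --- b_i^-
```

The two rail segments have total length $(q+1)(n-2)$. So the cycle has length
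$$(q+1)(n-2)+1+\bigl(1+p(n-4)\bigr)=m.$$
Its chords are exactly the $q$ rungs strictly between $i$ and $j$. Rung $i$ is not a chord, because only one of its ends is on the cycle.

Let $\mathcal S$ consist of all parametrisations of all these cycles by $C_m$. Let $x$ be an end of a chord of one of them. Then $x$ lies on a rung $k$ with $1\le k\le2q$. Its neighbours on the cycle are its rail neighbours $x^\pm$, which lie on no rung. This gives (a).

One of the two cycles built from a diagonal at $k$ passes through $x^-,x,x^+$, and has no chord at any of these three vertices. Parametrising it to agree with the given cycle on this path gives (b).

Thus $A_{C_m}$ embeds isometrically in $A_\Delta$, which is undistorted in $A_{C_n}$. This proves existence for $n\ge5$.

## 5. The combinatorial obstruction

In §§5–6, let $\Gamma=C_m$ and $\Lambda=C_n$.

The *extension graph* $\Lambda^e$ of [KK] has the conjugates of the generators as its vertices. It is the union of the induced $n$-cycles $g\Lambda g^{-1}$, for $g\in A_\Lambda$, which we call *tiles*.

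Give the Cayley edge $(g,gt)$ the *name* $gtg^{-1}\in\Lambda^e$. Opposite sides of a square have equal names, so hyperplanes have names. Crossing hyperplanes have adjacent names. For $x=gtg^{-1}$, the set
$$P_x=\{h:x\in h\Lambda h^{-1}\}=g\langle\operatorname{st}_\Lambda(t)\rangle$$
is convex, and the names of its edges lie in the star of $x$.

Define a graph $T_x$ on the link of $x$ by joining the two neighbours of $x$ in each tile containing $x$. **This graph is a tree.** Indeed, after conjugating, $x$ is a generator, with neighbours $a,b$ in $\Lambda$. The edges of $T_x$ are then $\{hah^{-1},hbh^{-1}\}$ for $h\in\langle a,b\rangle$. So $T_x$ is the Bass–Serre tree of $\langle a\rangle*\langle b\rangle$.

Cycles below are embedded but need not be induced. Call a cycle *tiled* if, viewed as a polygon, it is cut into tiles by some set of non-crossing chords.

**Lemma 4.** *For every cycle $C$ in $\Lambda^e$ there are integers $0\le p<k$ such that*
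$$|C|=2+k(n-2)-2p,$$
*and such that $C$ is tiled if $p=0$.*

With $q=k-1-p$, this length is $n+p(n-4)+q(n-2)$. In particular, $|C|\ge n$.

*Proof.* For a finite convex set $\Sigma\subset A_\Lambda$, put $\Lambda_\Sigma=\bigcup_{g\in\Sigma}g\Lambda g^{-1}$. This is an induced subgraph: given adjacent vertices $y,z$ of $\Lambda^e$ lying in it, apply the Helly property to $\Sigma,P_y,P_z$. Every cycle lies in some $\Lambda_\Sigma$, and we induct on $|\Sigma|$. If $|\Sigma|=1$, then $C$ is a tile; take $k=1$ and $p=0$.

Otherwise a hyperplane, named $x$ say, splits $\Sigma$ into smaller convex sets $\Sigma_1,\Sigma_2$. Both graphs $\Lambda_{\Sigma_i}$ contain $x$. Any common vertex $y$ lies in $\operatorname{st}(x)$, because the hyperplane crosses $P_y$. We may assume that $C$ lies in neither graph. Then $C$ contains at least two neighbours of $x$.

Cut $C\setminus\{x\}$ into arcs at all neighbours of $x$. The interior of each arc avoids $\operatorname{st}(x)$, so the arc lies in one $\Lambda_{\Sigma_i}$. Joining its ends to $x$ gives a cycle in that graph. Call these cycles $Z_1,\dots,Z_r$. Let $k_j,p_j$ be their parameters, given by induction, and put $k=\sum k_j$.

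- If $x\in C$, then $|C|-2=\sum(|Z_j|-2)$. Take $p=\sum p_j<k$. If $p=0$, the tilings of the $Z_j$ together tile $C$.
- If $x\notin C$, then $r\ge2$ and $|C|=\sum(|Z_j|-2)$. Take $p=1+\sum p_j$. Then $1\le p\le1+k-r<k$. ∎

**Proposition 5.** *If there is an embedding $f\colon\Gamma^e\to\Lambda^e$, then $m=n$ or $(*)$ holds.*

*Proof.* Suppose $(*)$ fails. By Lemma 4, every $m$-cycle in $\Lambda^e$ is tiled. Fix a tiling of $C=f(\Gamma)$.

Let $v\in\Gamma$ and $x=f(v)$. The tiled cycle $C'=f(v\Gamma v^{-1})$ shares with $C$ only the vertex $x$ and its two neighbours $y,z$ on $C$. In each of the two tilings, the tiles at $x$ form a fan, which gives an embedded path from $y$ to $z$ in $T_x$. One path has its vertices on $C$ and the other on $C'$.

As $T_x$ is a tree, the two paths coincide, so they have no interior vertex. Hence the tiling of $C$ has no chord at $x$. This holds for every $v$, so $C$ is a single tile and $m=n$. ∎

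## 6. From quasiisometric embeddings to graph embeddings

Let $X,Y$ be the square complexes of $A_\Gamma,A_\Lambda$. We use their $\ell^1$ metrics, which are bilipschitz to the CAT(0) metrics. A set is *convex* if it contains all geodesics between its points; for subcomplexes, the two metrics give the same notion. A *ray* or *quadrant* is a convex subcomplex isomorphic to $[0,\infty)$ or $[0,\infty)^2$, respectively. We use two general theorems.

**(Q1)** ([BKS2]; [Hu, Theorem 1.1].) The image of a quasiisometric embedding of $\mathbb R^2$ in a CAT(0) square complex is at finite Hausdorff distance from a finite union of quadrants.

**(Q2)** ([Bo2, Proposition 4.3].) In a complete median metric space of rank at most two, a closed subset homeomorphic to $\mathbb R^2$ is a locally finite union of compact convex rectangles. Asymptotic cones of $Y$ are such spaces [Bo1].

Let $\partial Y$ be the graph whose vertices are rays up to finite Hausdorff distance, with the two sides of each quadrant adjacent. Equivalent rays cross the same hyperplanes with finitely many exceptions.

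The rays whose edges are all named $x=gtg^{-1}$ are the rays $ht^{\pm\mathbb N}$ with $h\in P_x$. They give two vertices $x^+,x^-$ of $\partial Y$, which we call *standard*. Distinct names give distinct standard vertices. We use the same notation for $X$.

**Lemma 6.** *A quasiisometric embedding $\phi\colon X\to Y$ induces an injection $\phi_*$ from the standard vertices of $\partial X$ to $\partial Y$, such that $\phi_*(x^\varepsilon)\sim\phi_*(y^\delta)$ for all signs whenever $x\sim y$.*

*Proof.* Take asymptotic cones with fixed base points, denoted $o$. Then $\phi$ induces a bilipschitz embedding $\psi\colon\hat X\to\hat Y$ with $\psi(o)=o$.

By convexity of the CAT(0) metric, the limits of two CAT(0) geodesic rays meet only at $o$, unless the rays are asymptotic, in which case the limits coincide. The limit of a quadrant is a convex copy of $[0,\infty)^2$ with corner $o$, and its convex subsets are products of intervals. The intersection of two limit quadrants is thus a product of intervals and also a union of half-lines from $o$. So distinct limit quadrants meet in $o$ alone or in one common side.

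Write $x=gug^{-1}$ and $y=gvg^{-1}$, with $u\sim v$ in $\Gamma$. Let $E\cong\mathbb R^2$ be the limit of the flat $g\langle u,v\rangle$. By (Q1), $\psi(E)$ is a finite union of limit quadrants. Since it is a topological plane, these are glued cyclically along their sides. So each point of $\psi(E)\setminus\{o\}$ has exactly four *axial* directions, those parallel to sides of the quadrants.

*Each horizontal or vertical line $\ell\subset E$ maps to a locally finite union of axial segments.* Say $\ell$ is the limit of lines $gu^{j_i}\langle v\rangle$. Let $w$ be the other neighbour of $v$ in $\Gamma$. Since $\langle u,v,w\rangle=F(u,w)\times\langle v\rangle$, the flats $gu^{j_i}\langle v,w\rangle$ converge to a plane $E'$ with $E\cap E'=\ell$. Apply (Q2) to $\psi(E')$. It follows that $\psi(\ell)=\psi(E)\cap\psi(E')$ meets each quadrant of $\psi(E)$ in a locally finite union of products of intervals. These are axial segments or points, because $\psi(\ell)$ is a topological line.

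*The line $\psi(\ell)$ can turn only at $o$.* Let $z\in E\setminus\{o\}$. The images of the four horizontal and vertical half-lines from $z$ leave $\psi(z)$ in distinct axial directions, so they use all four. A homeomorphism of planes preserves their cyclic order up to reversal. Hence opposite half-lines leave in opposite directions.

It follows that each half-axis of $E$ maps onto a side of a quadrant. Conversely, at any point other than $o$ on a side, some $\psi(\ell)$ runs along that side. It cannot turn, so it contains the whole side, and $\ell$ is an axis. Thus $\psi(E)$ has exactly four quadrants. Their sides are the images of the limits of $x^+,y^+,x^-,y^-$, in this cyclic order.

Define $\phi_*(x^\varepsilon)$ to be the unique vertex of $\partial Y$ whose limit is the $\psi$-image of the limit of $x^\varepsilon$. This map has the required adjacencies, and it is injective because $\psi$ is. ∎

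**Proof of necessity.** If $n=4$, then $Y$ is a product of two trees, so $\partial Y$ is bipartite. The map $v\mapsto\phi_*(v^+)$ embeds $C_m$ in it. Thus $m$ is even, which is $(*)$ for $n=4$.

Let $n\ge5$. By Lemma 4, $\Lambda^e$ has no 4-cycle, so two distinct names have at most one common neighbour. Also, every name on one side of a quadrant is adjacent to every name on the other.

Suppose $\zeta\in\partial Y$ is not standard. Then every tail of a representative carries at least two names, so any two representatives share at least two names. Hence, over all quadrants with one side in $\zeta$, only one name $z$ occurs on the other side. So $\zeta$ has at most two neighbours, namely $z^\pm$.

For $x\in\Gamma^e$, the vertices $\phi_*(x^+)$ and $\phi_*(x^-)$ have at least four common neighbours in the image of $\phi_*$. Therefore that image consists of standard vertices. The four common neighbours involve at least two names, so $\phi_*(x^+)$ and $\phi_*(x^-)$ have the same name. Call it $f(x)$.

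The map $f\colon\Gamma^e\to\Lambda^e$ preserves adjacency. It is injective because $\phi_*$ is injective and maps $\{x^+,x^-\}$ onto $\{f(x)^+,f(x)^-\}$. Proposition 5 now applies. ∎

## 7. Existence for $n=4$

Here $m$ is even and $A_{C_4}=F_2\times F_2$, so this is a case of Rull's theorem. We include a proof.

Colour the vertices of $C_m$ alternately red and blue. Letters of the same colour never swap. Pushing red letters as far left as possible therefore gives each $g$ a unique reduced *normal form*
$$u_1s_1\cdots u_ds_d\,z.$$
Here the $s_i$ are red letters, the $u_i$ and $z$ are blue words, and each nonempty $u_i$ ends in a letter not commuting with $s_i$.

Let $\nu(u,s)$ count the letters of $u$ that do not commute with $s$. Define a string $\beta(u,s)$ of $|u|+1$ symbols, the last of which is an end marker. For $j\le|u|$, its $j$th symbol records the $j$th letter of $u$ and the $j$th binary digits of $|u|$ and $\nu(u,s)$, all counted from the right.

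Start with an empty stack. On day $i=1,\dots,d$, push $\beta(u_i,s_i)$ with its first symbol on top. Then pop 16 symbols, using blanks if the stack empties, and write them together with $s_i$ on page $i$ of a *diary* $R(g)$. Because of the end markers, the first $i$ pages determine which day's string each of their symbols came from, and its position in that string.

There are finitely many possible pages. So diaries are vertices of a rooted tree of bounded valence, which embeds quasiisometrically in $F_2$. Extending a reduced word by one letter adds at most one page and changes no earlier page, so $R$ is 1-Lipschitz. Define $B$ in the same way with the colours exchanged. It remains to bound distances under $(R,B)$ from below.

Write $g\ne h$ as in (1), with $c,a,b$ in normal form, and put $D=|a|+|b|$. By symmetry, assume that at least $D/2$ of the letters of $a$ and $b$ are red. Let $c$ have $e$ red letters, and let the two diaries share exactly $e+t$ initial pages. Then
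$$d(R(g),R(h))\ge D/2-2t.$$
We show that $t<D/8$, so that this distance is at least $D/4$.

Suppose $t\ge D/8$. Then $t\ge1$, so $a$ and $b$ begin with $a_1s$ and $b_1s$, for blue words $a_1,b_1$ and a common red letter $s$. By (1), $a_1\ne b_1$; say $b_1$ is nonempty. Let $z$ be the final blue word of $c$. On day $e+1$, the strings pushed for $g$ and $h$ are $\beta(u,s)$ and $\beta(u',s)$, where $u'=zb_1$ and $u$ is as follows.

- If $a_1$ is empty, then $u$ is $z$ with its longest suffix commuting with $s$ removed. So $0<\nu(u',s)-\nu(u,s)\le D$.
- Otherwise $u=za_1$. So either $0<\bigl||u|-|u'|\bigr|\le D$, or $u,u'$ have equal length and differ within their last $D$ letters.

In every case the two strings differ within their first $D$ positions. Indeed, if they agreed there and an end marker occurred, we would have $u=u'$. If they agreed and no marker occurred, then $u,u'$ would have the same last $D$ letters, and their lengths and $\nu$-values would be congruent modulo $2^D>D$.

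Since $b_1$ is nonempty, $cb$ is in normal form. The strings pushed for $h$ after day $e+1$ thus have total length at most $D$. On days $e+1,\dots,e+t$ we pop $16t\ge2D$ symbols. Hence the first $D$ symbols of $\beta(u',s)$, or all of it if it is shorter, appear on the shared pages. They must equal the corresponding symbols of $\beta(u,s)$, a contradiction.

This completes the proof of the Theorem. ∎

## 8. A remark on subgroups

Theorem 1.12 of [KK], quoted in [BBP1], also asserts that $A_{C_m}\le A_{C_n}$ forces $m=n+p(n-4)$ for some $p\ge0$. We have not used this assertion, and it needs correcting.

Starting from $C_n$, perform the first move in Lemma 3 twice. Then perform the second move twice, each time copying all three paths from $b^-$ without their far ends. The resulting good graph contains an induced copy of $K_{3,3}$ with each edge replaced by a path of length $n-3$. It therefore contains an induced cycle of length $6(n-3)$. For example, $A_{C_{24}}\le A_{C_7}$, although $24\not\equiv7\pmod3$.

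This affects the comparison with subgroups in [BBP1], but not the Theorem.
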